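# Coherence and representation for cartesian equipments and proof-relevant logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartesian equipments axiomatize the calculus of functors, profunctors, products and coends. By a theorem of Nasu, those satisfying the Frobenius axiom are equivalent to elementary existential fibrations, the models of regular logic in which proofs matter. We prove that these axioms are complete for their intended semantics. The cells of the cartesian equipment presented by any Horn theory are exactly the transformations that exist uniformly in all its models by categories and profunctors. In the Frobenius case the same holds with groupoids. This gives decision procedures for equality of proofs and determines which Beck–Chevalley conditions are automatic. We then prove that every small elementary existential fibration embeds fully in the fibration of modal groupoid actions in a presheaf topos, preserving all its first-order structure. Without the Frobenius axiom, an embedding into internal profunctors always exists at the virtual level, but in general none preserves composition.

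## 1. Introduction

Lawvere [Law] described equality and existential quantification as left adjoints in a fibration whose fibres are categories of predicates and proofs. Carboni, Kelly, Walters and Wood [CW, CKWW] axiomatized the common behaviour of relations, spans and profunctors. Cartesian equipments [Al] are the double-categorical form of their axioms.

Nasu [N] joined the two theories. He constructs a virtual double category $\mathrm{Bil}(P)$ of relations in a fibration $P$. He proves that $\mathrm{Bil}$ gives a biequivalence between elementary existential fibrations and Frobenius cartesian equipments.

This compares two axiom systems and leaves two questions about both. Do the axioms prove everything that holds in the motivating examples? Does every abstract model sit inside a concrete one?

### Previous results

When the cells form posets and the Frobenius axiom holds, both answers are known. Bonchi, Seeber and Sobociński [BSS] prove completeness for sets and relations, building on Chandra and Merlin [CM]. Representation by relations in regular categories goes back to [CW, FS]. These theorems concern the existence of cells and do not address their equality.

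Beyond that case, the closest results are the following.

* Spans and relations have been characterized by axioms that include the existence of tabulators or Eilenberg–Moore objects [LWW, Al, Lam, HN]. These axioms also force equality proofs to be unique.
* Equality in a fibration is known to carry groupoid structure [H1, EPR]; compare [WW]. Helfer [H2] gives a sound and homotopy-invariant semantics for first-order logic.
* Malkiewich and Ponto [MP] prove coherence for a class of canonical isomorphisms in indexed monoidal categories.
* Neuhauser [Ne] relates Frobenius objects to cospans by an adjunction, assuming that suitable pushouts exist.

To my knowledge, no coherence theorem for all cells, and no representation theorem without such additional hypotheses, was known.

### New results

A *formula* is an expression for a loose arrow, built from relation symbols and hom by substitution, finite conjunction and composition. A *Horn theory* may add generating cells and equations whose codomains involve no composition. Examples are the empty theory on any signature and the theories of monads, adjunctions and monoidal categories. Section 4 gives the definitions.

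**Theorem A (coherence).** *Let $\mathbb T$ be a Horn theory and let $\varphi,\psi$ be parallel formulas. The globular cells $\varphi\to\psi$ in the free cartesian equipment on $\mathbb T$ correspond bijectively to the families $M(\varphi)\to M(\psi)$ that are natural in the model $M$ of $\mathbb T$ in categories and profunctors. The same holds for the free Frobenius cartesian equipment on $\mathbb T$ and models in groupoids.*

Thus every uniform construction on profunctors between such formulas is derivable. Two derivations that agree for profunctors agree in every cartesian equipment. Section 5 deduces that equality of derivations over a relational signature is decidable, and classifies the automatic Beck–Chevalley conditions.

A *modality* on a topos $\mathcal E$ is an orthogonal factorization system $(\mathcal L,\mathcal M)$ with $\mathcal L$ stable under pullback; compare [RSS]. An action $A\to X_0$ of an internal groupoid $X$ is *modal* if this map lies in $\mathcal M$. Modal actions form an elementary existential fibration $\mathrm{Act}(\mathcal E,\mathcal M)$ over the category of internal groupoids.

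**Theorem B (representation).** *For every small elementary existential fibration $P$ there are a presheaf topos $\mathcal E$, a modality on it, and a morphism of elementary existential fibrations*
$$P\longrightarrow \mathrm{Act}(\mathcal E,\mathcal M)$$
*that is fully faithful on the base and on every fibre. Equality is sent to the object of arrows of a groupoid. The morphism also preserves all implications, universal quantifiers and distributive finite disjunctions of $P$ that are stable under reindexing.*

Call a cartesian double functor an *embedding* if it is bijective on the cells with each given boundary. Theorem B implies that a small cartesian equipment embeds in the relations of a stable factorization system if and only if it is Frobenius and separable (Corollary 6.3). No tabulators are assumed.

**Theorem C (without Frobenius).**

1. *Every small cartesian equipment admits a virtual double functor into the categories and profunctors of a presheaf topos that preserves products, units and restrictions and is bijective on cells of every arity with given boundary.*
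2. *There is a small, locally posetal cartesian equipment that has no embedding into the internal categories and modal profunctors of any Grothendieck topos with a modality.*

The example in (2) also shows that the Horn hypothesis in Theorem A cannot simply be dropped (Remark 7.1).

## 2. Conventions

Double categories are pseudo, and we usually suppress associators and unitors. Loose arrows $\alpha:I\nrightarrow J$ compose by $\odot$ in diagrammatic order, with units $\delta_I$. A cell $u:\alpha\to\beta$ lies *over* a pair $(f,g)$ of tight arrows, and is *globular* if both are identities. Tight composition of cells is written $vu$, meaning first $u$ and then $v$.

A double category $\mathbb D$ is an *equipment* if $\mathbb D_1\to\mathbb D_0\times\mathbb D_0$ is a fibration. Its cartesian and opcartesian cells are called *prone* and *supine*, and restrictions are written $\alpha[f,g]$.

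An equipment is *cartesian* if $\mathbb D_0$ has finite products, each category $\mathbb D(I,J)$ has finite products $\top,\wedge$, and the comparison cells
$$\delta_1\to\top,\qquad \delta_{I\times J}\to\delta_I\times\delta_J,\qquad (\alpha\times\alpha')\odot(\beta\times\beta')\to(\alpha\odot\beta)\times(\alpha'\odot\beta') \tag{1}$$
are invertible. Here $\alpha\times\alpha'=\alpha[\pi_1,\pi_1]\wedge\alpha'[\pi_2,\pi_2]$ is the product in $\mathbb D_1$.

The basic example is $\mathrm{Prof}$, whose loose arrows are functors $I^{\mathrm{op}}\times J\to\mathrm{Set}$. Elements of a composite are classes $[a,b]$. Composition in a category, and its actions on profunctors, are written with a dot in diagrammatic order.

We use three standard facts about equipments [Sh; HN, Lemma 2.1.8].

* **(E1)** $\alpha[f,g]\cong\delta[f,1]\odot\alpha\odot\delta[1,g]$, and the canonical cells $\delta\to\delta[f,1]$ and $\delta\to\delta[1,f]$ are supine.
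* **(E2)** Double functors between equipments preserve prone and supine cells. In particular, products of supine cells are supine.
* **(E3)** If $u,w$ are prone and $v$ is supine, then $u\odot v\odot w$ is prone. The same holds with "prone" and "supine" exchanged.

Identity cells are both prone and supine, so (E3) also applies to binary composites and whiskerings.

A finite family of cells $u_i:\Phi\to\beta_i$ over $(f_i,g_i)$ is *jointly prone* if its pairing is prone. Equivalently, it exhibits $\Phi$ as $\bigwedge_i\beta_i[f_i,g_i]$. A cell into $\Phi$ with given boundary can then be specified, uniquely, by its composites with the $u_i$.

**Lemma 2.1.** *In a cartesian equipment:*

(a) *Let $(u_1,u_2)$ and $(v_1,v_2)$ be jointly prone pairs. Suppose that the right boundary of $u_i$ and the left boundary of $v_i$ are both the projection $X_1\times X_2\to X_i$. Then $(u_1\odot v_1,u_2\odot v_2)$ is jointly prone.*

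(b) *Let $\Phi:U\nrightarrow X\times J$. If a cell $u:\Phi\to\varphi$ over $(1,\pi_J)$ and a cell $\Phi\to\delta_X$ over $(f,\pi_X)$ are jointly prone, then $u$ is supine. The left–right mirror statement also holds.*

*Proof.* (a) The pairings $\langle u_1,u_2\rangle$ and $\langle v_1,v_2\rangle$ are prone and meet along an identity. Their composite is prone by (E3). Now apply the third isomorphism in (1).

(b) By (E1) and (E2), the cell
$$\delta_X\times\varphi\longrightarrow\delta_1[!,1]\times\varphi\cong\varphi[\pi_U,1]$$
over $(1,\pi_J)$ is supine. Restricting it on the left along $\langle f,1\rangle$ gives $u$. This restriction is a whiskering by (E1), so $u$ is supine by (E3). ∎

## 3. Contexts

We need a way to reason with elements in an arbitrary cartesian equipment. A *context* on an object $X$ is a loose comonad
$$G:X\nrightarrow X,\qquad \varepsilon:G\to\delta_X,\qquad d:G\to G\odot G.$$
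A *morphism* $G\to H$ over $f$ is a cell over $(f,f)$ that commutes with $\varepsilon$ and $d$.

For $\alpha:I\nrightarrow J$, $f:X\to I$ and $g:X\to J$, let $\alpha_G(f,g)$ be the set of cells $G\to\alpha$ over $(f,g)$. Put
$$a\cdot b=(a\odot b)d,\qquad 1_f=\delta_f\,\varepsilon .$$
The comonad laws make this product associative and unital. We obtain a category $I_G$, with objects $X\to I$ and hom-sets $(\delta_I)_G(f,g)$, and profunctors $\alpha_G:I_G\nrightarrow J_G$. These assignments preserve finite products and restrictions. They are contravariantly functorial in $G$ by precomposition. For cells $u,v$ we have
$$(u\odot v)(a\cdot b)=ua\cdot vb. \tag{2}$$

The next lemma adjoins a variable and a hypothesis to a context. The comonad $T$ in its proof was constructed by Lack, Walters and Wood [LWW, §4] under the Frobenius and separability axioms. We need neither axiom, and a distributive law lets us iterate the construction.

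**Lemma 3.1.** *Let $G$ be a context on $X$, let $\alpha:X\nrightarrow J$, and let $x,y$ be the projections of $Y=X\times J$. There are a context $H$ on $Y$, a morphism $\xi:H\to G$ over $x$, and an element $a\in\alpha_H(x,y)$ such that:*

(i) *for each morphism $k:C\to G$ over $f$ and each $c\in\alpha_C(f,g)$, there is a morphism $l:C\to H$ over $\langle f,g\rangle$ with $\xi l=k$ and $al=c$;*

(ii) *the cell $\xi\cdot a:H\to G\odot\alpha$ is supine.*

*Proof.* Define $V,T:Y\nrightarrow Y$ by the jointly prone families
$$(\xi_V:V\to G,\ \ \upsilon_V:V\to\delta_J),\qquad (\xi_T:T\to\delta_X,\ \ \upsilon_T:T\to\delta_J,\ \ a_T:T\to\alpha).$$
The cells named $\xi$ lie over $(x,x)$, those named $\upsilon$ lie over $(y,y)$, and $a_T$ lies over $(x,y)$.

**Step 1: coordinates.** Regard a word $W$ in the letters $V,T$ as a loose composite. If it has $m$ letters $V$, loose composition of the above cells gives
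$$\xi_W:W\to G^{\odot m},\qquad \upsilon_W:W\to\delta_J .$$
For the empty word $\delta_Y$ these are $\delta_x$ and $\delta_y$. Put $\xi^0_W=\varepsilon^{\odot m}\xi_W:W\to\delta_X$. Each factorization $W=W'TW''$ gives an *$\alpha$-coordinate*
$$\xi^0_{W'}\odot a_T\odot\upsilon_{W''}:W\to\alpha .$$
The *coordinates* of $W$ are $\xi_W$, $\upsilon_W$ and its $\alpha$-coordinates.

Call the words $T^nV^m$ *sorted*. We claim that the coordinates of a sorted word are jointly prone. For $n=0$ this follows from (1). Assume it for $W=T^nV^m$, and put
$$\varphi=\alpha[x,1]\wedge\delta_J[y,1]:Y\nrightarrow J,\qquad \psi=G^{\odot m}[1,x]\wedge\alpha[1,y]^{\wedge n}:X\nrightarrow Y .$$
The cells $a_T,\upsilon_T$ combine into a cell $t:T\to\varphi$ over $(1,y)$, and $(\xi_T,t)$ is jointly prone. Likewise $\xi_W$ and the $\alpha$-coordinates of $W$ combine into $w:W\to\psi$ over $(x,1)$, and $(w,\upsilon_W)$ is jointly prone. By Lemma 2.1(a), the pair $(\xi_T\odot w,\ t\odot\upsilon_W)$ is jointly prone. Its components are exactly the coordinates of $TW$. This proves the claim.

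**Step 2: the comonad.** Define five globular cells
$$\varepsilon_V:V\to\delta_Y,\quad d_V:V\to VV,\quad \varepsilon_T:T\to\delta_Y,\quad d_T:T\to TT,\quad \lambda:VT\to TV .$$
Each is the unique cell $u:W\to W'$ with the following property, where $\bar u$ is $\varepsilon,d,1,1,1$ respectively:

> $(*)$ $\ \upsilon_{W'}u=\upsilon_W$, $\ \xi_{W'}u=\bar u\,\xi_W$, and every $\alpha$-coordinate of $W'$, composed with $u$, is an $\alpha$-coordinate of $W$.

The counit laws of $G$ give $\xi^0_{W'}u=\xi^0_W$. It follows that $(*)$ holds for all composites of whiskerings of the five cells, with $\bar u$ the corresponding composite for $G$.

Consider the comonad axioms for $V$ and $T$, and the four axioms making $\lambda$ a distributive law. Each equates two such composites. In each case the domain contains at most one $T$, the codomain is sorted, and the two cells $\bar u$ agree by the comonad laws of $G$. The two composites therefore have the same coordinates, and are equal.

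By Beck's theorem [Be], $H=VT$ is a comonad, with counit $\varepsilon_V\odot\varepsilon_T$ and comultiplication $(V\lambda T)(d_V\odot d_T)$. Let $\xi=\xi_H$, and let $a$ be the unique $\alpha$-coordinate of $H$. By $(*)$, $\xi$ is a morphism of contexts.

**Step 3: property (i).** Define $l_V:C\to V$ by the coordinates $(k,1_g)$, and $l_T:C\to T$ by the coordinates $(1_f,1_g,c)$. For a word $W$, let $l_W:C\to W$ be the dot product of these cells along its letters. The empty product is $1_{\langle f,g\rangle}$.

By (2) and $\varepsilon k=1_f$, the $\xi$-coordinate of $l_W$ is $k\cdot\ldots\cdot k$, its $\upsilon$-coordinate is $1_g$, and each of its $\alpha$-coordinates is $c$. Since $dk=k\cdot k$, comparing coordinates gives $u\,l_W=l_{W'}$ for each of the five cells $u:W\to W'$. This equation passes to whiskerings and composites, so it holds for the counit and comultiplication of $H$. Thus $l=l_H$ is the required morphism.

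**Step 4: property (ii).** By $(*)$,
$$\xi\cdot a=(\xi_V\odot\xi^0_{TV}\odot a_T)(V\lambda T)(d_V\odot d_T)=(\xi_V\odot\xi^0_V\odot\xi_T\odot a_T)(d_V\odot d_T)=\xi_V\odot a_T .$$
Let $a_\varphi:\varphi\to\alpha$ and $\upsilon_\varphi:\varphi\to\delta_J$ be the jointly prone pair defining $\varphi$. Then $\xi_V\odot a_T$ is the composite
$$V\odot T\xrightarrow{\ V\odot t\ }V\odot\varphi\xrightarrow{\ \xi_V\odot a_\varphi\ }G\odot\alpha .$$
The cell $t$ is supine by Lemma 2.1(b), so $V\odot t$ is supine. By Lemma 2.1(a), the pair $(\xi_V\odot a_\varphi,\ \upsilon_V\odot\upsilon_\varphi)$ is jointly prone. Its second member has codomain $\delta_J$, so its first member is supine by the mirror form of Lemma 2.1(b). ∎

**Proposition 3.2 (generic contexts).** *Let $\alpha_k:I_{k-1}\nrightarrow I_k$ for $1\le k\le n$. There is a context $G$ with objects $x_k\in(I_k)_G$ and elements $a_k\in(\alpha_k)_G(x_{k-1},x_k)$ such that:*

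(i) *for every context $C$ with objects $f_k\in (I_k)_C$ and elements $e_k\in(\alpha_k)_C(f_{k-1},f_k)$, precomposition with some morphism $C\to G$ takes each $x_k$ to $f_k$ and each $a_k$ to $e_k$;*

(ii) *the cell $a_1\cdot\ldots\cdot a_n:G\to\alpha_1\odot\dots\odot\alpha_n$ is supine.*

*The image of these data under any cartesian double functor between cartesian equipments has the same properties.*

*Proof.* For $n=0$, take $G=\delta_{I_0}$ and $x_0=1$. Suppose that $G$ works for $n$. Let $r:\alpha_{n+1}[x_n,1]\to\alpha_{n+1}$ be prone, and apply Lemma 3.1 to $G$ and $\alpha_{n+1}[x_n,1]$. In the resulting context $H$, take the elements $a_1\xi,\dots,a_n\xi,ra$.

Property (i) follows from Lemma 3.1(i), after factoring $e_{n+1}$ through $r$. The product of the new elements is
$$\big((a_1\cdot\ldots\cdot a_n)\odot r\big)(\xi\cdot a).$$
The left factor is supine by (E3), and the right factor by Lemma 3.1(ii).

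A cartesian double functor preserves products, loose composites and jointly prone families. It therefore takes this construction to an instance of the same construction. ∎

## 4. The coherence theorem

### Syntax and models

Fix a small category $\mathcal B$ with finite products and a set of relation symbols $R:I\nrightarrow J$, with $I,J\in\mathcal B$. *Formulas* are the well-typed expressions
$$R\ \mid\ \delta_I\ \mid\ \top_{I,J}\ \mid\ \varphi\wedge\psi\ \mid\ \varphi[f,g]\ \mid\ \varphi\odot\psi .$$
A formula is *flat* if it contains no $\odot$.

Given a set of generating cells between formulas, a *derivation* is a formal expression for a cell. The basic derivations are:

* the generating cells, identities and the cells $\delta_f$;
* the projections, cells into $\top$ and restriction cells;
* the associators, unitors and their inverses;
* the inverses of the comparison cells (1).

Derivations are closed under both compositions, pairing, and factorization through restriction cells.

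A *Horn theory* $\mathbb T$ consists of $\mathcal B$, the relation symbols, a set of generating cells with flat codomains, and a set of equations between parallel derivations with flat codomains. The domains are unrestricted.

The *free cartesian equipment* $\mathbb F(\mathbb T)$ has tight category $\mathcal B$ and has formulas as loose arrows. Its cells are derivations modulo the equations of $\mathbb T$ and the axioms of a cartesian equipment, which are equational in these operations.

A *model* of $\mathbb T$ in a cartesian equipment $\mathbb D$ consists of a finite-product-preserving functor $\mathcal B\to\mathbb D_0$ and interpretations of the relation symbols and generating cells that satisfy the equations. It extends by recursion to a cartesian double functor $\mathbb F(\mathbb T)\to\mathbb D$. Unless stated otherwise, models are taken in $\mathrm{Prof}$.

A *homomorphism* $h:M\to N$ is a natural transformation between the functors $\mathcal B\to\mathrm{Cat}$, together with cells $M(R)\to N(R)$ over its components. The induced maps $M(\varphi)\to N(\varphi)$ are required to commute with the generating cells. They then commute with all derivations.

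For $\varphi,\psi:I\nrightarrow J$, let $\mathrm{Unif}(\varphi,\psi)$ consist of the families of globular cells $M(\varphi)\to M(\psi)$ that commute with all homomorphisms. Restricting to globular cells loses nothing, since a cell into $\psi$ over $(f,g)$ is a globular cell into $\psi[f,g]$.

### The model of a formula

Every formula is isomorphic in $\mathbb F(\mathbb T)$ to a composite $\varphi_1\odot\dots\odot\varphi_n$ of flat formulas. This follows by induction. For $\odot$, concatenate. For a restriction, use (E1) to restrict the first and last factors. For a conjunction, pad both composites with units to the same length, write $\varphi\wedge\psi\cong(\varphi\times\psi)[\Delta,\Delta]$, and apply (1). We may therefore assume that
$$\varphi=\varphi_1\odot\dots\odot\varphi_n,\qquad \varphi_k:I_{k-1}\nrightarrow I_k\ \text{ flat}.$$

The models of $\mathbb T$ are the models of an essentially algebraic theory. Indeed, an element of $M(\chi)$ is represented by a finite tuple of objects, arrows and elements of relations, and the representative is unique when $\chi$ is flat. A generating cell amounts to operations on such tuples, with equations expressing equivariance and invariance under the coend relations. By induction, every derivation acts on representatives by terms in these operations and those of categories, functors, products and profunctors. Hence the equations of $\mathbb T$ are equations between terms.

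Consequently there is a model $M_\varphi$ freely generated by objects $i_k\in M_\varphi(I_k)$ and elements $\gamma_k\in M_\varphi(\varphi_k)(i_{k-1},i_k)$. Put $\gamma=[\gamma_1,\dots,\gamma_n]$. This model is the analogue of the canonical database of [CM].

**Theorem 4.1.** *Interpretation, followed by evaluation at $\gamma$, gives bijections*
$$\mathbb F(\mathbb T)(\varphi,\psi)\ \longrightarrow\ \mathrm{Unif}(\varphi,\psi)\ \longrightarrow\ M_\varphi(\psi)(i_0,i_n).$$

The proof reads semantic elements back as cells, in the manner of normalization by evaluation [BD].

**Lemma 4.2.** *For every context $G$ in $\mathbb F(\mathbb T)$ there is a model $N$ with $N(I)=I_G$ and $N(R)=R_G$. There are maps of profunctors $\rho:N(\chi)\to\chi_G$, bijective for flat $\chi$, such that*
$$\rho[z,z']=\rho z\cdot\rho z',\qquad \rho\big(N(c)z\big)=c\,\rho(z)\quad\text{for every derivation }c. \tag{3}$$

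*Proof.* Define $\rho$ by recursion. It is the identity for $R$ and $\delta_I$. For $\top$, $\wedge$ and restriction, use the fact that $(-)_G$ preserves these operations. For $\odot$, use the first equation of (3), which respects the coend relation by associativity of the dot product. The map $\rho$ is bijective when $\chi$ is flat.

A generating cell $c$ has flat codomain, so we may define $N(c)z=\rho^{-1}(c\,\rho z)$. We prove the second equation of (3) by induction on $c$.

It holds by definition for generating cells, identities, the $\delta_f$, projections and restriction cells. For associators and unitors it expresses associativity and equivariance of the dot product. It passes to tight composites and inverses, and to loose composites by (2). For a pairing, a cell into $\top$, or a factorization through a restriction, it follows from the uniqueness clause of the universal property.

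Finally, an equation of $\mathbb T$ holds in $\mathbb F(\mathbb T)$, and $\rho$ is injective on its codomain. By (3), it holds in $N$. ∎

*Proof of Theorem 4.1.* Every element of $M(\varphi)$, in any model $M$, is the image of $\gamma$ under a homomorphism $M_\varphi\to M$. So the second map is injective, and it suffices to invert the composite map.

Write $M=M_\varphi$. Apply Proposition 3.2 to $\varphi_1,\dots,\varphi_n$ in $\mathbb F(\mathbb T)$. This gives a context $G$ on some object $X$, elements $a_k$, and a supine cell
$$a=a_1\cdot\ldots\cdot a_n:G\to\varphi .$$
Let $N$ be the model of Lemma 4.2. As the $\varphi_k$ are flat, there is a homomorphism $h:M\to N$ with $h(i_k)=x_k$ and $\rho h(\gamma_k)=a_k$. Thus $\rho h(\gamma)=a$.

For $z\in M(\psi)(i_0,i_n)$, the cells $\rho h(z)$ and $a$ both lie over $(x_0,x_n)$. Since $a$ is supine, there is a unique globular cell $\hat z:\varphi\to\psi$ with
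$$\hat z\,a=\rho h(z).$$
We show that $z\mapsto\hat z$ is inverse to $c\mapsto M(c)\gamma$.

If $z=M(c)\gamma$, then (3) gives $\rho h(z)=\rho(N(c)h\gamma)=ca$. Hence $\hat z=c$.

For the other direction, apply the double functor $M$ to the generic context. Use Proposition 3.2(i) in $\mathrm{Prof}$, with $C$ the unit comonad on the terminal category and with the elements $\gamma_k$. We obtain an object $w\in M(X)$ and an element $l\in M(G)(w,w)$ such that
$$M(\varepsilon)l=1_w,\qquad M(d)l=[l,l],\qquad M(x_k)w=i_k,\qquad M(a_k)l=\gamma_k .$$
In particular $M(u\cdot v)l=[M(u)l,M(v)l]$, and so $M(a)l=\gamma$.

Define $r:N\to M$ on objects $f:X\to I$ by $r(f)=M(f)w$. On arrows and on elements of relation symbols, put $r(u)=M(u)l$. The preceding equations show that $r$ respects identities, composition and the actions. Induction on $\chi$ gives
$$r(z)=M(\rho z)\,l\qquad\text{for all }z\in N(\chi).$$
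Together with (3), this shows that $r$ commutes with the generating cells. So $r$ is a homomorphism. The composite $rh$ fixes the generators of $M$, and hence is the identity. Therefore
$$M(\hat z)\gamma=M(\hat z\,a)l=M(\rho hz)l=rh(z)=z. \qquad ∎$$

### The Frobenius case

For each object $I$ there is a canonical cell
$$\kappa:\ \delta[1,\Delta]\odot\delta[\Delta,1]\longrightarrow\delta[\Delta\times1,\,1\times\Delta].$$
In $\mathrm{Prof}$, an element of its domain is represented by arrows $s:a\to z$, $s':b\to z$, $t:z\to c$ and $t':z\to d$. The cell $\kappa$ sends it to $(s\cdot t,\ s\cdot t',\ s'\cdot t')$. A cartesian equipment is *Frobenius* if all these cells and their mirror images are invertible.

There is also a derivation $\kappa'$, with the same domain and with codomain $\delta_I$, that sends this element to $s'\cdot t$. Let $\mathbb T^g$ extend $\mathbb T$ by adding, for each $I$, a generating cell $m$ and the equation $m\kappa=\kappa'$. This is again a Horn theory.

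**Proposition 4.3.** *The models of $\mathbb T^g$ are the models of $\mathbb T$ in which every $M(I)$ is a groupoid, with the same homomorphisms. Moreover, $\mathbb F(\mathbb T^g)$ is the free Frobenius cartesian equipment on $\mathbb T$.*

*Proof.* In a groupoid, $\kappa$ has inverse $(p,q,r)\mapsto[(1,r\cdot q^{-1}),(p,q)]$, and its mirror image is likewise invertible. So $m$ exists uniquely and is preserved by all functors.

Conversely, suppose $m$ exists, and let $q:a\to d$. Equivariance of $m$ and the equation $m\kappa=\kappa'$ give
$$q\cdot m(1_a,q,1_d)=m(1_a,q,q)=1_a,\qquad m(1_a,q,1_d)\cdot q=m(q,q,1_d)=1_d .$$
Thus $q$ is invertible.

The Frobenius cells are therefore invertible in every model of $\mathbb T^g$, and their inverses are uniform. By Theorem 4.1 they are invertible in $\mathbb F(\mathbb T^g)$. Finally, a model of $\mathbb T$ in a Frobenius cartesian equipment extends uniquely to $\mathbb T^g$, by $m=\kappa'\kappa^{-1}$. ∎

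Theorem 4.1 and Proposition 4.3 prove Theorem A.

## 5. Consequences

By Nasu's biequivalence, $I\mapsto\mathbb F(\mathbb T^g)(I,1)$ is the free elementary existential fibration on the corresponding data. Its arrows are the proofs of regular logic, modulo the equations imposed by Lawvere's axioms. Theorem A identifies these proofs with the uniform transformations between groupoid interpretations.

Call $\mathbb T$ a *relational signature* if $\mathcal B$ is the free category with finite products on a set of sorts, and there are no generating cells or equations.

**Corollary 5.1.** *For a finite relational signature $\mathbb T$, equality of cells is decidable in both $\mathbb F(\mathbb T)$ and $\mathbb F(\mathbb T^g)$. The sets $\mathbb F(\mathbb T)(\varphi,\psi)$ are finite and computable.*

*Proof.* The objects of each sort in $M_\varphi$ are the components of $i_0,\dots,i_n$ of that sort. The arrows form the free category on a finite graph, with an edge for each component of each occurrence of $\delta$ in the $\varphi_k$. Each $M_\varphi(R)$ is a sum of representable profunctors, one for each occurrence of $R$.

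Every edge runs from a component of some $i_{k-1}$ to a component of $i_k$. The graph is thus acyclic, and $M_\varphi(\psi)(i_0,i_n)$ is finite and computable. Derivations act effectively on representatives, so Theorem 4.1 decides their equality.

For $\mathbb T^g$, replace the free category by the free groupoid. Write $\psi$ as a composite of flat formulas. Two representatives give the same element of $M_\varphi(\psi)(i_0,i_n)$ exactly when they use the same representable summands and are related by arrows $q_v$, one for each intermediate variable $v$. The latter condition is a finite system of equations $u\cdot q_w=q_v\cdot u'$, in which some of the $q$'s are fixed to be identities.

In each connected component of this system, express all unknowns in terms of one. What remains is either a word problem or a simultaneous conjugacy problem in a free group. Both are decidable. ∎

**Example 5.2.** Consider the sentence $\exists x.\,(x=x)\wedge\dots\wedge(x=x)$ with $n$ conjuncts. In a groupoid $X$ it denotes the set of isomorphism classes of functors from the free group $F_n$ to $X$. Its free groupoid model is equivalent to $F_n$. By Theorem A, its automorphism group in the free elementary existential fibration is $\mathrm{Out}(F_n)$. So even parallel canonical isomorphisms can differ in infinitely many ways.

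The axioms of a fibration impose the Beck–Chevalley condition only for certain squares. Which other squares inherit it is studied in [Se, PS] and [N, §4]. Theorem A gives a criterion over an arbitrary base.

**Corollary 5.3.** *Let $s:W\to I$, $t:W\to J$, $f:I\to K$ and $g:J\to K$ satisfy $fs=gt$ in a small category $\mathcal B$ with finite products. The following are equivalent.*

1. *The Beck–Chevalley map $\Sigma_st^*\to f^*\Sigma_g$ is invertible in every elementary existential fibration over $\mathcal B$.*
2. *For every finite-product-preserving $M:\mathcal B\to\mathrm{Gpd}$, the comparison functor from $MW$ to the homotopy pullback of $Mf$ and $Mg$ is full and essentially surjective.*

*Proof.* Consider the derivation
$$\beta:\delta[1,s]\odot\delta[t,1]\to\delta[f,g],\qquad [u,v]\mapsto f(u)\cdot g(v).$$
In a groupoid model, its fibres are the sets of components of the homotopy fibres of the comparison functor. So (2) says that $\beta$ is invertible in every groupoid model.

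If (2) holds, Theorem A shows that $\beta$ is invertible in $\mathrm{Bil}(P)$ for every $P$ over $\mathcal B$. For $\alpha\in P(J)$, regarded as a loose arrow $J\nrightarrow1$, the cell $\beta\odot\alpha$ is the Beck–Chevalley map at $\alpha$.

Conversely, apply (1) to the fibration whose fibre over $I$ consists of the presheaves on $MI$. Taking $\alpha$ representable shows that $M(\beta)$ is invertible. ∎

For example, take $\mathcal B=\mathrm{FinSet}^{\mathrm{op}}$ and the pullback given by a pushout $N=N_1\sqcup_AN_2$. Let $\Gamma$ be the bipartite graph with vertices $N_1\sqcup N_2$ and edges $A$. The comparison functor is $X^N\to\mathrm{Fun}(\Pi_1\Gamma,X)$. It is an equivalence when $\Gamma$ is a forest. Otherwise it is not essentially surjective for the group $X=\mathbb Z$. So the condition is automatic exactly when
$$|N|+|A|=|N_1|+|N_2|.$$
Sufficiency is noted in [N, §4.2]. By contrast, Boolean hyperdoctrines over this base satisfy the condition for every pullback [AG].

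## 6. The representation theorem

### The target fibration

Let $\mathcal E$ be a Grothendieck topos. Actions of internal groupoids form an elementary existential fibration, the internal version of Lawvere's groupoid example. The left adjoint along a projection takes orbits. The left adjoint along a diagonal sends $A(z,x)$ to $A(z,x)\times\hom(x,x')$. Frobenius reciprocity and the Beck–Chevalley conditions follow from these formulas, because quotients are stable under pullback and all arrows act invertibly.

Let $(\mathcal L,\mathcal M)$ be a modality. Factorization gives a reflection $\bigcirc$ of each slice $\mathcal E/U$ onto the maps in $\mathcal M$. Stability of $\mathcal L$ implies that $\bigcirc$ commutes with pullback along maps $U'\to U$ and preserves finite products.

An action of $X$ on $A\to X_0$ is an isomorphism between the two pullbacks of $A$ to $X_1$, subject to a cocycle condition. Hence $\bigcirc$ lifts to a reflection onto modal actions that commutes with reindexing and finite products. It follows that $\mathrm{Act}(\mathcal E,\mathcal M)$ is elementary existential, with $\Sigma_f=\bigcirc\,\mathrm{Lan}_f$. Its finite coproducts are the reflections of the ordinary ones.

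We now prove Theorem B. Let $P$ be a small elementary existential fibration over $\mathcal B$. We may assume that it is split. In this section $\delta_I\in P(I\times I)$ denotes equality.

### The topos

Let $\mathrm{Alg}(X)$ be the category of finite-product-preserving functors $P(X)\to\mathrm{Set}$, and put $h^\gamma=P(X)(\gamma,-)$. We use these standard facts [ARV].

* $\mathrm{Alg}(X)$ is cocomplete, and its sifted colimits are pointwise.
* Every algebra is a sifted colimit of representables, and $h^\gamma\sqcup h^{\gamma'}=h^{\gamma\wedge\gamma'}$.
* For $f:Y\to X$, the functor $L\mapsto Lf^*$ has a left adjoint $f_!$, with $f_!h^\gamma=h^{f^*\gamma}$.

An algebra can be read as a collection of hypotheses together with equations between proofs. Allowing such equations is what will make existential quantification stable under pullback.

Fix an infinite cardinal that bounds the sizes of $\mathcal B$ and $P$. A *stage* is a pair $(X,K)$, where $K\in\mathrm{Alg}(X)$ has at most that size. A morphism $(Y,L)\to(X,K)$ is an arrow $f:Y\to X$ together with a natural transformation $K\to Lf^*$. Stages form an essentially small category. Let $\mathcal E$ be its presheaf topos.

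For $I\in\mathcal B$ and $\varphi\in P(I)$, define
$$\mathbf I_0(X,K)=\mathcal B(X,I),\qquad \widetilde\varphi(X,K)=\{(t,a)\mid t:X\to I,\ a\in K(t^*\varphi)\}.$$
These presheaves are represented by $(I,h^\top)$ and $(I,h^\varphi)$. By Yoneda, the functors $I\mapsto\mathbf I_0$ and
$$P(I)\to\mathcal E/\mathbf I_0,\qquad\varphi\mapsto\widetilde\varphi,$$
are fully faithful. The formulas show that they preserve finite products and turn reindexing into pullback.

### The groupoids

We recall how equality yields groupoid structure; compare [H1, EPR]. Frobenius reciprocity and Beck–Chevalley for diagonals give *path induction*. That is, substituting $x$ for $x'$ and reflexivity for the equality proof gives a bijection
$$\{\chi(z,x,x')\wedge\delta_I(x,x')\to\theta(z,x,x')\}\ \cong\ \{\chi(z,x,x)\to\theta(z,x,x)\}.$$
Use it to define transport $\varphi(z,x)\wedge\delta_I(x,x')\to\varphi(z,x')$, inversion of equality proofs, and the action of an arrow $f:I\to J$ on equality proofs, by
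$$a\cdot\mathrm{refl}=a,\qquad \mathrm{refl}^{-1}=\mathrm{refl},\qquad f(\mathrm{refl})=\mathrm{refl}.$$
Composition of equality proofs is transport in $\delta_I(z,-)$. The following equations hold because each becomes trivial when reflexivity is substituted for its equality proofs:

* the groupoid laws, the action laws, and functoriality of $f$ and in $f$;
* compatibility of transport with reindexing;
* equivariance of every arrow of $P(I)$;
* the formula $q\cdot(p,p')=p^{-1}\cdot q\cdot p'$ for transport in $\delta_I$.

Consequently $\mathbf I=(\widetilde{\delta_I}\rightrightarrows\mathbf I_0)$ is an internal groupoid. The functor $I\mapsto\mathbf I$ preserves finite products, since equality on a product is the conjunction of the equalities on the factors [N, §3]. It is fully faithful: by Yoneda an internal functor comes from $\mathcal B$ on objects, and path induction determines it on arrows.

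Likewise $\varphi\mapsto\widetilde\varphi$ is a fully faithful functor from $P(I)$ to the actions of $\mathbf I$. It commutes with reindexing and finite products, and sends equality to the hom action.

### The modality

A *cover* of $\omega\in P(J)$ is a finite family of arrows $\eta_k:\varphi_k\to\pi_k^*\omega$ in $P(J\times I_k)$ with the following property. For all $\gamma,\theta\in P(J)$, the induced map
$$P(J)(\gamma\wedge\omega,\theta)\longrightarrow\prod_kP(J\times I_k)(\pi_k^*\gamma\wedge\varphi_k,\ \pi_k^*\theta) \tag{4}$$
is bijective, and the same holds for every reindexing of the family along an arrow $X\to J$.

The unit $\varphi\to\pi^*\exists\varphi$ is a cover, by Frobenius reciprocity and Beck–Chevalley. The injections of a stable distributive finite coproduct also form a cover, with all $I_k=1$. Each cover induces a *cover map* $\coprod_k\widetilde{\varphi_k}\to\widetilde\omega$ in $\mathcal E$.

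**Lemma 6.1.** *The pullback of a cover map to any representable presheaf is left orthogonal to $\widetilde\theta\to\mathbf I_0$, for every $I$ and every $\theta\in P(I)$.*

*Proof.* A map from the stage $(X,K)$ to $\widetilde\omega$ consists of $t:X\to J$ and $c\in K(t^*\omega)$. After reindexing the cover, assume that $J=X$ and $t=1$. In a lifting problem we may also reindex $\theta$ along the bottom map, and so assume that $\theta\in P(X)$.

The pullback of $\widetilde{\varphi_k}$ classifies a map to $(X,K)$, a term of sort $I_k$, and an element $a$ of $\varphi_k$ satisfying $\eta_k(a)=c$. It is therefore represented by $(X\times I_k,K_k)$, where $K_k$ is the pushout of
$$(\pi_k)_!K\ \xleftarrow{\ c\ }\ h^{\pi_k^*\omega}\ \xrightarrow{\ \eta_k\ }\ h^{\varphi_k}$$
in $\mathrm{Alg}(X\times I_k)$. This algebra satisfies the size bound. Orthogonality now says that
$$K(\theta)\longrightarrow\prod_kK_k(\pi_k^*\theta) \tag{5}$$
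is bijective.

Regard both sides as functors of $(K,c)\in h^\omega/\mathrm{Alg}(X)$. They preserve sifted colimits. Indeed, $(K,c)\mapsto K_k$ preserves connected colimits, evaluation preserves sifted colimits, and finite products of sets commute with sifted colimits.

Every $(K,c)$ is a reflexive coequalizer of pointed algebras of the form $K'\sqcup h^\omega$. Each of these is a sifted colimit of pointed algebras $h^\gamma\sqcup h^\omega=h^{\gamma\wedge\omega}$. It thus suffices to treat $K=h^{\gamma\wedge\omega}$, with $c$ the second projection. In that case $K_k=h^{\pi_k^*\gamma\wedge\varphi_k}$, and (5) is the bijection (4). ∎

Let $\mathcal W$ be the set of pullbacks of cover maps to representables. Let $\mathcal L$ be the smallest class that contains $\mathcal W$ and the isomorphisms and is closed under composition, cobase change and colimits in the arrow category. By the small object argument, $\mathcal L$ and $\mathcal M=\mathcal W^\perp$ form an orthogonal factorization system; see [Lu, Proposition 5.5.5.7].

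**Lemma 6.2.** *The pair $(\mathcal L,\mathcal M)$ is a modality. Every cover map lies in $\mathcal L$, and every $\widetilde\theta\to\mathbf I_0$ lies in $\mathcal M$.*

*Proof.* The last assertion is Lemma 6.1. Every presheaf is a colimit of representables, and colimits in $\mathcal E$ are stable under pullback. Hence every pullback of a cover map is a colimit of maps in $\mathcal W$, and lies in $\mathcal L$.

Let $\mathcal L'\subseteq\mathcal L$ consist of the maps all of whose pullbacks lie in $\mathcal L$. It contains $\mathcal W$ and the isomorphisms, and is closed under composition. By stability of colimits it is also closed under cobase change and colimits. Therefore $\mathcal L'=\mathcal L$. ∎

### Preservation of the logical operations

By Lemma 6.2, the actions $\widetilde\varphi$ are modal. It remains to check the logical operations.

*Equality.* The action $\widetilde{\delta_I}$ is the hom action $\mathrm{Lan}_\Delta1$. As it is modal, it is the equality predicate of $\mathrm{Act}(\mathcal E,\mathcal M)$. Left adjoints along diagonals with parameters are given by conjunction with equality, so they are preserved too.

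*Existential quantification.* Let $\varphi\in P(J\times I)$. The cover map $\widetilde\varphi\to\widetilde{\exists\varphi}$ is equivariant, so it factors through the orbit object $\widetilde\varphi/\mathbf I$. For $Z\to\mathbf J_0$ in $\mathcal M$, consider
$$\mathrm{Hom}_{\mathbf J_0}(\widetilde{\exists\varphi},Z)\to\mathrm{Hom}_{\mathbf J_0}(\widetilde\varphi/\mathbf I,Z)\to\mathrm{Hom}_{\mathbf J_0}(\widetilde\varphi,Z).$$
The composite is bijective by Lemma 6.2, and the second map is injective. So the first map is bijective. Thus the canonical map $\bigcirc(\widetilde\varphi/\mathbf I)\to\widetilde{\exists\varphi}$ is invertible.

*Disjunction.* If $\omega$ is a stable distributive coproduct of the $\varphi_k$, Lemma 6.2 exhibits $\widetilde\omega$ as $\bigcirc\coprod_k\widetilde{\varphi_k}$.

*Implication and universal quantification.* We treat them together. Let $\varphi,\psi\in P(J\times I)$. Suppose that $\mathrm{ev}:\pi^*\omega\wedge\varphi\to\psi$ induces bijections
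$$P(J)(\gamma,\omega)\cong P(J\times I)(\pi^*\gamma\wedge\varphi,\psi),$$
stably under reindexing. The case $I=1$ is implication, and the case $\varphi=\top$ is universal quantification.

Take a stage $(X,K)$ over $\mathbf J_0$, and reindex so that $J=X$. The pullback of $\widetilde\varphi\to\mathbf J_0$ to this stage is represented by $(X\times I,K')$, where $K'=\pi_!K\sqcup h^\varphi$. The maps from this pullback to $\widetilde\psi$ over $\mathbf J_0\times\mathbf I_0$ are the elements of $K'(\psi)$.

Evaluation induces a map $K(\omega)\to K'(\psi)$. It is bijective for representable $K$ by hypothesis, and hence for all $K$ by sifted colimits. Thus $\widetilde\omega$ is the object $\Pi_\pi(\widetilde\varphi\Rightarrow\widetilde\psi)$ computed in $\mathcal E$. Since evaluation is equivariant and arrows act invertibly, a map over $\mathbf J_0$ from an action to $\widetilde\omega$ is equivariant exactly when its transpose is. So $\widetilde\omega$ has the required universal property among actions.

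This proves Theorem B. ∎

By Nasu's biequivalence, every small Frobenius cartesian equipment therefore embeds in $\mathrm{Bil}(\mathrm{Act}(\mathcal E,\mathcal M))$, the equipment of groupoids and modal profunctors. Conversely, an embedding reflects invertibility of the Frobenius cells, so this property characterizes the Frobenius cartesian equipments.

A cartesian equipment is *separable* if each $\delta_I$ is subterminal in $\mathbb D(I,I)$.

**Corollary 6.3.** *A small cartesian equipment embeds in the double category of relations of a stable factorization system on a finitely complete category if and only if it is Frobenius and separable. The category can be chosen to be a presheaf topos.*

*Proof.* These double categories of relations are Frobenius and separable [HN]. Both conditions assert that canonical globular cells are invertible, so embeddings reflect them.

Conversely, write the equipment as $\mathrm{Bil}(P)$ and apply Theorem B. By separability, each $\mathbf I$ is an equivalence relation. Taking the quotient $|\mathbf I|$ preserves finite products, and descent identifies the actions of $\mathbf I$ with $\mathcal E/|\mathbf I|$, compatibly with reindexing.

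A map into $|\mathbf I|$ lies in $\mathcal M$ exactly when its pullback to $\mathbf I_0$ does. To see the nontrivial direction, factor the map and use that pullback along an epimorphism reflects isomorphisms. We obtain a fibrewise fully faithful morphism of elementary existential fibrations from $P$ to the fibration of $\mathcal M$-maps over $\mathcal E$. Applying $\mathrm{Bil}$ gives the embedding. ∎

**Remark 6.4.** The modality cannot be omitted from Theorem B. Take subsets of finite sets, and let $I$ have two elements. Then $\delta_I$ is subterminal and $\exists x{:}I.\top\cong\top$. If $\mathcal M$ contained all maps, these two facts would make $\mathbf I$ the total equivalence relation. Fullness would then give $\delta_I\cong\top$, which is false.

## 7. Without the Frobenius axiom

*Proof of Theorem C(1).* Let $\mathcal E$ be the topos of presheaves on the category of contexts of $\mathbb D$. By Section 3, $G\mapsto I_G$ is an internal category $I_\bullet$, and $G\mapsto\alpha_G$ is an internal profunctor $\alpha_\bullet$. Products, units and restrictions are preserved.

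A cell $c:\alpha_1\odot\dots\odot\alpha_n\to\beta$ induces the map
$$(\alpha_1)_\bullet\odot\dots\odot(\alpha_n)_\bullet\to\beta_\bullet,\qquad[e_1,\dots,e_n]\mapsto c\,(e_1\cdot\ldots\cdot e_n).$$
By (2), this defines a virtual double functor. Since restrictions are preserved, it suffices to prove bijectivity for globular cells.

Given a globular map $\theta$ of the displayed type, take the generic context of Proposition 3.2. By property (ii), there is a unique globular $c$ with $c\,(a_1\cdot\ldots\cdot a_n)=\theta[a_1,\dots,a_n]$. By property (i) and naturality in the context, $c$ induces $\theta$. ∎

For part (2), the target is the equipment $\mathrm{Prof}(\mathcal E,\mathcal M)$ of internal categories and of profunctors whose map to $I_0\times J_0$ lies in $\mathcal M$. Its composites and units are the reflections of the ordinary ones. The counterexample uses interpolative relations, familiar from domain theory [V].

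*Proof of Theorem C(2).* Define a locally posetal double category $\mathbb D$ as follows.

* An object is a countable set with a transitive relation $<$ that satisfies the following condition and its order dual. Whenever $x<y$ for all $y$ in a finite, possibly empty, set $F$, there is $x'$ with $x<x'$ and $x'<y$ for all $y\in F$.
* A tight arrow is a map $f$ preserving $<$ that satisfies the following condition and its dual. If $fx<y$, then $fx'<y$ for some $x'$ with $x<x'$.
* A loose arrow is a relation $R$ with ${<}\odot R=R=R\odot{<}$. Composition is relational composition, and the unit is $<$.
* A cell $R\to S$ over $(f,g)$ exists when $R(x,y)$ implies $S(fx,gy)$.

We keep one object from each isomorphism class, so that $\mathbb D$ is small. The conditions on tight arrows ensure that $\{(x,y)\mid S(fx,gy)\}$ is a loose arrow. Hence $\mathbb D$ is an equipment.

Products of objects and of loose arrows are componentwise, and the terminal object is a point with $*<*$. The interpolation condition shows that identities, projections, pairings and maps to the point are tight arrows. The cells (1) are identities of relations. So $\mathbb D$ is cartesian.

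Take $X=(\mathbb Q,<)$ and $Z=(\mathbb Q,=)$. Let $R:X\nrightarrow Z$ and $S:Z\nrightarrow X$ both be the usual strict order. By density,
$$R\odot S=\delta_X .$$
Consider the two loose arrows $1\nrightarrow1$ given by
$$\iota=\top_{1,X}\odot\top_{X,1},\qquad \chi=\top_{1,Z}\odot\big(\delta_Z\wedge(S\odot R)\big)\odot\top_{Z,1}.$$
The relation $\iota$ is true. The relation $\chi$ is false, since no rationals satisfy $z<x<z$. So $\mathbb D$ has no cell $\iota\to\chi$.

Now apply any cartesian double functor $\mathbb D\to\mathrm{Prof}(\mathcal E,\mathcal M)$, keeping the same letters for the images. The object $\chi$ is modal. It is also subterminal, because local products are preserved.

Argue in the internal logic of $\mathcal E$, and let $x\in X_0$. Any $r\in R(x,z)$ and $s\in S(z,x)$ give an element $(1_z,[s,r])$ of $(\delta_Z\wedge(S\odot R))(z,z)$, and hence an element of $\chi$. Since $\chi$ is subterminal and modal, this defines a map $(R\odot S)(x,x)\to\chi$. Its domain contains the image of $1_x$, so we obtain a map $X_0\to\chi$.

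Again because $\chi$ is subterminal and modal, this map factors through $\iota=\bigcirc\pi_0X$. Thus there is a cell $\iota\to\chi$ in the target, and the double functor is not an embedding. ∎

**Remark 7.1.** For a Horn theory, Theorem 4.1 has the following consequence. If in every model $M(\varphi)(i,j)\neq\emptyset$ implies $M(\psi)(i,j)\neq\emptyset$, then there is a derivation $\varphi\to\psi$. This fails for the theory with the single non-Horn generating cell $\delta_X\to R\odot S$. By the argument above, $\iota$ nonempty implies $\chi$ nonempty in every model in $\mathrm{Prof}$. The model in $\mathbb D$ shows that no derivation $\iota\to\chi$ exists.
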